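\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{utheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
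\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Socles and irreducible subquotients]{Socles and irreducible subquotients of admissible locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $p$-adic Lie group. Dospinescu and Schraen raised the problem of whether a nonzero admissible locally analytic representation of $G$ must contain an irreducible closed subrepresentation. We show that it need not. For compact $G$, counterexamples exist exactly when the Lie algebra is non-abelian. They also exist for every $p$-adic reductive group which is not quasi-split. They are the solution spaces of explicit differential equations of infinite order. In the other direction, we prove for arbitrary $G$ that every nonzero admissible locally analytic representation has an irreducible subquotient.
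\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E \supseteq F \supseteq \Qp$ be finite extensions and let $G$ be a locally $F$-analytic group. Schneider and Teitelbaum have attached to $G$ two abelian categories of representations over $E$: the admissible Banach space representations \cite{ST02a} and the admissible locally analytic representations \cite{ST03}. Objects of the first category are artinian, because their duals are finitely generated over a noetherian ring. So each nonzero object contains an irreducible one. Objects of the second category are dual to coadmissible modules over the distribution algebra $D(G)$, and both chain conditions fail for them already when $G = \Zp$.

In their work on Schur's lemma, Dospinescu and Schraen point out that it is not known whether an admissible locally analytic representation contains an irreducible closed subrepresentation \cite[paragraph before proposition 3.6]{DS}. They prove this for scalar extensions of irreducible representations, which is the case they need. It also holds whenever one can prove finite length. This has been done for the representations coming from category $\cO$ \cite{OS15}. More recently it has been done for the locally analytic vectors of admissible Banach space representations of $\GL_2(F)$ and of its inner form, provided that these vectors have an infinitesimal character and that $p > 2$ or $F = \Qp$ \cite{Ding}. Our purpose is to show that the general question has a negative answer, and that the answer becomes positive if one asks for a subquotient instead.

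The construction is easiest to describe for $G = \SL_2(\Zp)$. Let $e, f, h$ be the usual basis of the Lie algebra, acting on functions by left invariant derivations. Let $V$ be the space of locally analytic functions on $G$ which are killed by the Casimir operator and by
\[ (1-e)(1-pf)(1-p^2e)(1-p^3f) \cdots. \]
The successive factors give an ascending chain of submodules of the dual $V'$, with dense union. If the factors commuted, each of them would also give a quotient of $V'$. They do not commute, and we show that each factor prevents the preceding one from contributing to any simple quotient. Hence $V'$ has no simple coadmissible quotient at all.

\begin{utheorem}
Let $G$ be a locally $F$-analytic group.
\begin{enumerate}[(i)]
\item (Theorem \ref{compact}) Suppose $G$ is compact. Then every nonzero admissible representation of $G$ has an irreducible subrepresentation if and only if $\Lie(G)$ is abelian.
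\item (Theorem \ref{reductive}) Suppose $G$ is the group of $F$-points of a connected reductive group which is not quasi-split. Then $G$ has a nonzero strongly admissible representation with no irreducible subrepresentation. It can be chosen to have trivial infinitesimal character and to embed continuously in an admissible unitary Banach space representation.
\item (Theorem \ref{subquotient}) For any $G$, every nonzero admissible representation has an irreducible subquotient.
\end{enumerate}
\end{utheorem}

Part (i) produces counterexamples for $\GL_n(\Zp)$ when $n \geq 2$. Part (ii) applies to $\GL_n(\Delta)$ for every $n \geq 1$ and every central division algebra $\Delta \neq F$ over $F$. Two narrower questions are not decided here: whether counterexamples exist for quasi-split reductive groups such as $\GL_n(F)$, and whether the \emph{full} space of locally $\Qp$-analytic vectors of an admissible Banach space representation can be a counterexample.

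Several ingredients have precedents. Ardakov, Bode and Wadsley used an infinite product of \emph{commuting} operators of the above shape to obtain a weakly holonomic module of infinite length on the rigid analytic disc \cite{ABW}. The separation of weight spaces in completed induced modules goes back to F\'eaux de Lacroix \cite{Feaux}. Orlik and Strauch combined it with Frommer's theorem to pass from Lie algebras to groups \cite{OS10}, and we do the same. Part (iii) rests on the dimension theory of \cite{ST03,Schmidt}, and its last step is a variant of the argument for \cite[lemma 3.9]{DS}.

\subsection*{Structure of the paper}

Part I contains the counterexamples. The essential calculation, in section \ref{small}, concerns three Lie algebras of dimension at most three. Section \ref{bigger} carries it over to all non-abelian Lie algebras, and section \ref{groups} to groups. Part II proves the existence of irreducible subquotients. Apart from the generalities in \ref{coadmissible}, it is independent of part I.

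\subsection*{Notation}

We normalize $|p| = p^{-1}$, and write $\cO_E$ and $\varpi$ for the ring of integers of $E$ and a uniformizer. Modules are left modules unless we say otherwise. Lie algebras denoted by fraktur letters are finite dimensional over $E$. In particular $\frg = \Lie(G) \otimes_F E$ whenever a group $G$ is given.

An \emph{admissible representation} is an admissible locally $F$-analytic representation over $E$. Subrepresentations are closed, and \emph{irreducible} means nonzero and topologically irreducible. We write $C^\an(X)$ for the $E$-valued locally analytic functions on $X$. The algebra $D(G) = C^\an(G)'$ contains $U(\frg)$ and the Dirac distributions $\delta_g$. If $v$ lies in a $D(G)$-module, we abbreviate $\delta_g v$ to $gv$.

\part*{Part I}

\section{Preliminaries}

\subsection{Admissible representations}

\begin{para} \label{coadmissible}
Let $H$ be a compact open subgroup of $G$. We use the following facts from \cite{ST02b} and \cite[sections 3, 5 and 6]{ST03}. The algebra $D(H) = \varprojlim D_n$ is Fr\'echet-Stein, and $E[H]$ is dense in it. For a coadmissible $D(H)$-module $T$, put $T_n = D_n \otimes_{D(H)} T$. The functor $T \mapsto T_n$ is exact, and $T = \varprojlim T_n$. Finitely generated submodules of $T$ are closed. Closed submodules, and the quotients by them, are coadmissible.

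If $V$ is an admissible representation of $G$, the contragredient action makes $V'$ a separately continuous $D(G)$-module which is coadmissible over $D(H)$. Taking annihilators matches the subrepresentations of $V$ with the closed $G$-stable submodules of $V'$. Morphisms of admissible representations are strict with closed image.
\end{para}

\begin{para} \label{functions}
Let $Q$ be a closed locally analytic subgroup with $G/Q$ compact, and let $G$ act on $C^\an(G/Q)$ by left translation. Since $H \backslash G/Q$ is finite, this is a closed $H$-subrepresentation of a finite sum of copies of $C^\an(H)$. Thus all of its subrepresentations are strongly admissible. For the same reason, the continuous functions on $G/Q$ form an admissible unitary Banach space representation.

For $\mu \in D(G)$ and $\phi \in C^\an(G)$, put $(\mu \star \phi)(g) = (\delta_g \mu)(\phi)$. This is the action of $D(G)$ which extends right translation, so it commutes with left translation. If $V \subseteq C^\an(G/Q)$ is a subrepresentation and $u \in V'$ is evaluation at $1$, then $(\mu u)(\phi) = \mu(\phi)$ for all $\phi \in V$.
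\end{para}

\subsection{Completions of the enveloping algebra}

\begin{para} \label{good}
Let $U_n$ be the closure of $U(\frg)$ in $D_n$. We call $H$ \emph{good} if the $D_n$ can be chosen so that each $D_n$ is a free right $U_n$-module with a finite basis in $E[H]$, and we then make such a choice. By a theorem of Frommer and Kohlhaase \cite[section 1.3 and theorem 1.4.2]{Kohlhaase}, every neighborhood of $1$ contains a good subgroup. Since $H$ normalizes $U_n$, for good $H$ we have
\[ D_n = \sum_{h \in \Sigma} U_n \delta_h \]
for some finite set $\Sigma \subseteq H$ depending on $n$.
\end{para}

\begin{para} \label{Bm}
Let $x_1, \dotsc, x_d$ be a basis of a Lie algebra $\frg$ and let $\cL$ be its $\cO_E$-span. For large $m$, the lattice $p^m \cL$ is closed under the bracket. Let $B_m^\circ$ be the $p$-adic completion of its enveloping algebra over $\cO_E$, and put $B_m = B_m^\circ[1/p]$. This is a noetherian Banach algebra containing $U(\frg)$ as a dense subalgebra. For any ordering of the $x_i$, the monomials
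\[ (p^m x)^\alpha = (p^m x_1)^{\alpha_1} \dotsb (p^m x_d)^{\alpha_d} \]
form an orthonormal basis. Every finitely generated $B_m$-module is canonically a Banach module, and all of its submodules are closed \cite[proposition 2.1]{ST03}. An automorphism of $\frg$ which preserves $\cL$ extends to an automorphism of $B_m$.
\end{para}

\begin{lemma} \label{interleaving}
Suppose $\frg = \Lie(G) \otimes_F E$. The identity of $U(\frg)$ extends to a continuous homomorphism
\begin{enumerate}[(a)]
\item $B_m \to U_n$, if $n$ is fixed and $m$ is large;
\item $U_n \to B_m$, if $m$ is fixed and $n$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that the monomials $(p^m x)^\alpha$ are bounded in $D_n$ once $m$ is large. For (b) we may shrink $\cL$ and increase $m$, so we may assume that the $x_i$ lie in $\Lie(G)$. Choose $s > m$ such that $\exp(t_1 x_1) \dotsb \exp(t_d x_d)$, for $|t_i| \leq p^{-s}$, is a chart of $H$. Let $\phi_\alpha$ be the function $t^\alpha/(\alpha!\, p^{m|\alpha|})$ on this chart, extended by zero. These functions form a bounded subset of $C^\an(H)$, and $(p^m x)^\beta(\phi_\alpha)$ is $1$ if $\alpha = \beta$ and $0$ otherwise. So the norm of $\mu \in U(\frg)$ in $B_m$ is $\sup_\alpha |\mu(\phi_\alpha)|$. This expression is a continuous seminorm on $D(H)$, so it is bounded by a multiple of the norm of $D_n$ for large $n$.
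\end{proof}

\section{Three small Lie algebras} \label{small}

Let $\frs$ be one of the following Lie algebras, with the indicated basis. In each case we specify a central element $\omega \in U(\frs)$ and elements $\gamma_k \in U(\frs)$ for $k \geq 0$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
type & basis & nonzero brackets & $\omega$ & $\gamma_k$, $k$ even & $\gamma_k$, $k$ odd \\ \hline
(H) & $x,y,z$ & $[x,y] = z$ & $z-1$ & $1-p^k x$ & $1-p^k y$ \\
(S) & $e,f,h$ & those of $\mathfrak{sl}_2$ & $h^2+2h+4fe$ & $1-p^k e$ & $1-p^k f$ \\
(A) & $t,z$ & $[t,z] = z$ & $0$ & $1-p^k z$ & $1-p^{2k} tz$
\end{tabular}
\end{center}
\medskip

In type (S) the relations are $[h,e] = 2e$, $[h,f] = -2f$ and $[e,f] = h$. For $m \geq 1$, we write $C_m$ and $C_m^\circ$ for the algebras of \ref{Bm} attached to $\frs$ and this basis.

\subsection{The infinite product}

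\begin{para} \label{product}
We have $\gamma_k \to 1$ in every Banach algebra to which $U(\frs)$ maps. By the ultrametric inequality, the products
\[ \Gamma_k = \gamma_k \gamma_{k+1} \gamma_{k+2} \dotsb \]
converge there. They satisfy $\Gamma_k = \gamma_k \Gamma_{k+1}$ and $\Gamma_k \to 1$.
\end{para}

\begin{lemma} \label{small-proper}
If $m \geq 2$ is even, then $C_m \omega + C_m \Gamma_0 \neq C_m$.
\end{lemma}

\begin{proof}
For $k > m$ we have $\|\gamma_k - 1\| \leq p^{-1}$ in $C_m$, so $\Gamma_{m+1}$ is a unit. As $\omega$ is central,
\[ (C_m \omega + C_m \Gamma_0)\,\Gamma_{m+1}^{-1} \subseteq C_m \omega + C_m \gamma_m, \]
and it suffices to show that the right side is a proper left ideal. We use the following remark twice: if an endomorphism of a torsion-free $\cO_E$-module is injective modulo $\varpi$, then its cokernel is torsion-free.

The ring $C_m^\circ/\varpi$ is a commutative polynomial ring. Its variables are the classes of $p^m$ times the basis vectors, which we denote by bars. Let $\omega^\circ$ be $p^m \omega$, $p^{2m}\omega$ or $0$, in types (H), (S) and (A) respectively. Its reduction is $\bar z$, $\bar h^2 + 4 \bar f \bar e$ or $0$. Hence $R = C_m^\circ/C_m^\circ \omega^\circ$ is torsion-free, and $R/\varpi$ is a graded ring. The image of $\gamma_m$ in $R/\varpi$ is $1 - \bar x$, $1 - \bar e$ or $1 - \bar z$. It is not a zero divisor, because its constant term is $1$. It is not a unit, because it vanishes together with the reduction of $\omega^\circ$ at the point where that variable is $1$ and the others are $0$. So $R/R\gamma_m$ is torsion-free and nonzero, and it stays nonzero when we invert $p$.
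\end{proof}

\subsection{Two consecutive factors}

\begin{proposition} \label{small-vanishing}
Fix $k \geq 0$. The following holds for all sufficiently large $m$. If $L$ is a $C_m$-module generated by a vector $w$ such that
\[ \omega w = 0, \qquad \gamma_k w = 0, \qquad w \in \gamma_{k+1} L, \]
then $L = 0$.
\end{proposition}

\begin{proof}
Write $\gamma_k = 1 - a^{-1}X$ and $\gamma_{k+1} = 1 - c^{-1}Y$, where $a$ and $c$ are powers of $p$ and $\{X,Y\}$ is $\{x,y\}$, $\{e,f\}$ or $\{z,tz\}$. Then
\[ Xw = aw \quad \text{and} \quad w \in (Y-c)L. \]
We take $m$ so large that $|a|, |c| < p^m$, and we increase it further below in a way that depends only on $a$ and $c$.

Suppose $w \neq 0$. Then $L$ is infinite dimensional. In type (H), this is because $[x,y]$ acts as the identity. In types (S) and (A), it is because $X$ is nilpotent on every finite dimensional module (by Lie's theorem, in type (A)), while $a \neq 0$.

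In each of the four cases below we exhibit the algebra $\cA$ of functions on a closed disc or annulus, and a continuous surjection $\cA \to L$, $\phi \mapsto \phi w$, whose kernel is an ideal. Nonzero ideals of $\cA$ have finite codimension, so this map is bijective. We then derive a contradiction from $w \in (Y-c)L$.

\medskip
\noindent \textit{Type} (H). Both $X$ and $z$ act on $w$ by scalars. Ordering the basis as $Y, X, z$, we get $L = \cA w$ with $\cA = E\langle p^m Y \rangle$. So $Y - c$ is a unit of $\cA$. This is false, as $|c| < p^m$.

\medskip
\noindent \textit{Type} (S). The automorphism $(e,f,h) \mapsto (f,e,-h)$ extends to $C_m$ and fixes $\omega$, so we may assume $X = e$ and $Y = f$. We complete the usual model of a Whittaker module on polynomials in $h$ (cf. \cite{Kostant}). Put $q(h) = -h(h+2)/(4a)$. From $\omega w = 0$ we get $fw = q(h)w$, and therefore
\begin{equation} \label{f-action}
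f\,\phi(h) w = q(h)\phi(h+2) w
\end{equation}
for every polynomial $\phi$. Let $\rho = (|4a|p^m)^{1/2}$, and assume $m$ is so large that $1 < \rho \leq p^m$. Let $\cA$ be the algebra of power series in $h$ converging on $|h| \leq \rho$, with its multiplicative Gauss norm. Then $\|q\| = p^m$, and $\phi(h) \mapsto \phi(h+2)$ is an isometry.

Put $Q_j = \prod_{i=0}^{j-1} p^m q(h+2i)$, so that $\|Q_j\| = 1$ and $Q_j w = (p^m f)^j w$. The polynomials $Q_j$ and $hQ_j$ have degrees $2j$ and $2j+1$, and the norm of each is that of its leading term. They therefore form an orthogonal basis of $\cA$. The vectors $Q_j w$ and $hQ_j w$ are bounded in $L$, so $\phi \mapsto \phi w$ extends continuously to $\cA$, and \eqref{f-action} continues to hold. The kernel is closed and stable under $h$, so it is an ideal. Ordering the basis as $h, f, e$, we can write any element of $L$ as $\sum c_{ij} (p^m h)^i Q_j w$ with $c_{ij} \to 0$. The series $\sum c_{ij} (p^m h)^i Q_j$ converges in $\cA$, so the map is surjective.

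The condition $w \in (f-c)L$ now gives a nonzero $\phi \in \cA$ with
\[ q(h)\phi(h+2) = 1 + c\,\phi(h). \]
The left side has norm $p^m \|\phi\| > \|c\phi\|$. This forces $\|c\phi\| < 1$, so the right side is a unit. But the left side vanishes at $h = 0$.

\medskip
\noindent \textit{Type} (A)\textit{, with $X = z$ and $Y = tz$.} Ordering the basis as $t, z$, we get $L = \cA w$ with $\cA = E\langle p^m t \rangle$. Since $z\phi(t) = \phi(t-1)z$, the condition $w \in (tz - c)L$ gives a nonzero $\phi \in \cA$ with
\[ a\,t\,\phi(t-1) = 1 + c\,\phi(t). \]
If $|a|p^m > |c|$, this is impossible for the same reason as in type (S).

\medskip
\noindent \textit{Type} (A)\textit{, with $X = tz$ and $Y = z$.} We have $zC_m = C_m z$, so $zL$ and the kernels of the powers of $z$ are submodules of $L$. Since $aw = tzw = z(t+1)w$, we have $zL = L$. The kernels of the powers of $z$ stabilize because $L$ is noetherian, and so $z$ is bijective on $L$. From $(t+1)w = az^{-1}w$ and $(t+j)z^{-j} = z^{-j}t$ we obtain by induction
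\[ (p^m a z^{-1})^j w = R_j w, \quad \text{where} \quad R_j = p^{mj}(t+1) \dotsb (t+j). \]
The $R_j$ form an orthonormal basis of $E\langle p^m t \rangle$.

Assume $|a|p^{-m} < |c|$, and let $\cA$ be the algebra of Laurent series in $z$ converging on $|a|p^{-m} \leq |z| \leq p^m$. The powers of $p^m z$ and of $p^m a z^{-1}$ form an orthonormal basis of $\cA$, and they carry $w$ into a bounded subset of $L$. So $\phi \mapsto \phi w$ extends continuously to $\cA$. The kernel is closed and stable under $z$ and $z^{-1}$, so it is an ideal. Ordering the basis as $z, t$, we can write any element of $L$ as $\sum c_{ij} (p^m z)^i R_j w$ with $c_{ij} \to 0$, so the map is surjective. Thus $z - c$ is a unit of $\cA$. This is false, as $c$ lies in the annulus.
\end{proof}

\section{Bigger Lie algebras} \label{bigger}

Let $\frg$ be a Lie algebra. We transfer the results of section \ref{small} to $\frg$ by inducing from a subalgebra which has $\frs$ as a quotient. For this we need an element of $U(\frg)$ which grades the induced module.

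\subsection{Frames}

\begin{definition} \label{frame}
Consider a subalgebra $\frp \subseteq \frg$, a surjection from $\frp$ onto one of the three algebras $\frs$ with kernel $\frr$, and an ordered basis of $\frg$ consisting of
\begin{itemize}
\item a basis $y_1, \dotsc, y_l$ of a linear complement of $\frp$, followed by
\item lifts to $\frp$ of the given basis of $\frs$, followed by
\item a basis of $\frr$.
\end{itemize}
Using the lifts, we regard $\omega$ and the $\gamma_k$ as elements of $U(\frp)$. Put
\[ \fra = U(\frg)\frr + U(\frg)\omega. \]
These data are a \emph{frame} of $\frg$ if there are $\theta \in U(\frg)$ and integers $d_1, \dotsc, d_l > 0$ such that
\begin{equation} \label{grading}
(\theta - d_1\alpha_1 - \dotsb - d_l\alpha_l)\, y^\alpha \in \fra \quad \text{for all } \alpha \in \mathbb{Z}_{\geq 0}^l.
\end{equation}
\end{definition}

\begin{para} \label{frame-remarks}
Taking $\alpha = 0$ shows that $\theta \in \fra$. Since $\omega$ is central in $U(\frs)$, we have $\fra\, U(\frp) \subseteq \fra$. As in \ref{product}, the products $\Gamma_k$ converge in every Banach algebra to which $U(\frg)$ maps. The \emph{lattice} of a frame is the $\cO_E$-span $\cL$ of its basis. An automorphism of $\frg$ carries frames to frames.
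\end{para}

\begin{para}[Reductive Lie algebras] \label{reductive-frame}
Suppose $\frg$ is split reductive, with Cartan subalgebra $\frt$, Borel subalgebra $\frb \supseteq \frt$ and a simple root $\beta$. Let $\frp = \frb \oplus \frg_{-\beta}$, and let $\frr$ be the sum of $\ker(\beta) \subseteq \frt$ and the positive root spaces other than $\frg_\beta$. An $\mathfrak{sl}_2$-triple for $\beta$ identifies $\frp/\frr$ with the algebra of type (S), and we use it for the lifts. Let the $y_i$ be root vectors for the negative roots other than $-\beta$. Choose $\theta \in \ker(\beta)$ on which all other simple roots take the value $-1$. Then $\theta \in \frr$ and $[\theta, y_i] = d_i y_i$ with integers $d_i > 0$, so \eqref{grading} holds.
\end{para}

\begin{lemma} \label{frames-exist}
Every non-abelian Lie algebra has a frame after a finite extension of $E$.
\end{lemma}

\begin{proof}
A frame of a quotient of $\frg$ yields one of $\frg$: take the preimages of $\frp$ and $\frr$ and lift the remaining data, noting that $\fra$ is then also replaced by its preimage. Working over an algebraic closure of $E$, we may therefore assume that every proper quotient of $\frg$ is abelian. If $\frg$ is not solvable, it is simple, and \ref{reductive-frame} applies.

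Suppose $\frg$ is solvable. By Lie's theorem it has a one dimensional ideal $\langle z \rangle$. Every nonzero ideal contains $[\frg,\frg]$. Hence $[\frg,\frg] = \langle z \rangle$, and the center is contained in $\langle z \rangle$.

If $z$ is not central, choose $t$ with $[t,z] = z$. The centralizer of the ideal $\langle t,z \rangle$ is an ideal not containing $z$, so it is zero. Thus $\frg$ embeds in the derivation algebra of $\langle t,z \rangle$, which has dimension two. So $\frg$ is of type (A), and we take $\frp = \frg$ and $\theta = 0$.

If $z$ is central, then $\frg$ is a Heisenberg algebra, with a basis $x_0, \dotsc, x_l, y_0, \dotsc, y_l, z$ whose nonzero brackets are $[x_i,y_i] = z$. Take $\frr = \langle x_1, \dotsc, x_l \rangle$ and $\frp = \langle x_0,y_0,z \rangle \oplus \frr$, so that $\frp/\frr$ is of type (H). Then \eqref{grading} holds with $\theta = \sum_{i=1}^l y_i x_i$ and all $d_i = 1$.
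\end{proof}

\subsection{Modules over the completions}

Fix a frame, and form $B_m$ using its basis. Let $P_m$ be the closure of $U(\frp)$ in $B_m$. Comparing orthonormal bases, we see that $P_m/P_m\frr = C_m$, and that each element of $B_m$ has a unique expansion
\begin{equation} \label{expansion}
\sum_\alpha (p^m y)^\alpha s_\alpha, \qquad s_\alpha \in P_m, \quad s_\alpha \to 0.
\end{equation}

\begin{lemma} \label{big-proper}
For large even $m$, we have $B_m \fra + B_m \Gamma_0 \neq B_m$.
\end{lemma}

\begin{proof}
The map sending \eqref{expansion} to $s_0$ is right $P_m$-linear and fixes $1$. It carries $B_m \fra + B_m \Gamma_0$ into $P_m \frr + P_m \omega + P_m \Gamma_0$, which does not contain $1$ by lemma \ref{small-proper}.
\end{proof}

\begin{proposition} \label{big-vanishing}
Fix $k \geq 0$. The following holds for all sufficiently large $m$. If $L$ is a $B_m$-module and $v \in L$ satisfies
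\[ \fra v = 0, \qquad \gamma_k \gamma_{k+1} v = 0, \qquad L = B_m \gamma_{k+1} v, \]
then $L = 0$.
\end{proposition}

\begin{proof}
Put $w = \gamma_{k+1}v$ and $L_0 = P_m w$. By \ref{frame-remarks} and continuity, $\fra$ kills $L_0$. In particular $L_0$ is a $C_m$-module generated by $w$, and $\omega w = \gamma_k w = 0$. If we show that $v \in L_0$, then $w \in \gamma_{k+1}L_0$, and proposition \ref{small-vanishing} gives $w = 0$.

Since $v \in B_m w$, we can use \eqref{expansion} and collect terms according to the value $j$ of $\sum d_i \alpha_i$. By \eqref{grading} this gives
\[ v = \sum_{j \geq 0} v_j, \qquad v_0 \in L_0, \quad \theta v_j = j v_j, \quad v_j \to 0. \]
Also $\theta v = 0$, since $\theta \in \fra$. The polynomial $b_N(X) = (-1)^N \binom{X-1}{N}$ takes integer values on the integers, equals $1$ at $0$, and vanishes at $1, \dotsc, N$. Applying $b_N(\theta)$, we find
\[ v - v_0 = \sum_{j > N} b_N(j) v_j. \]
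The right side tends to $0$ as $N \to \infty$, so $v = v_0 \in L_0$.
\end{proof}

\section{Representations with zero socle} \label{groups}

Let $G$ be a locally $F$-analytic group. Until subsection \ref{existence}, we assume that $\frg$ has a frame and we fix one, with lattice $\cL$. For every compact open subgroup $H$, the products $\Gamma_k$ converge in $D(H)$ and tend to $1$.

\subsection{From the Lie algebra to the group}

\begin{lemma} \label{group-proper}
If $G$ is compact, then $D(G)\fra + D(G)\Gamma_0$ is a proper closed left ideal.
\end{lemma}

\begin{proof}
It is closed because it is finitely generated. Let $H \subseteq G$ be good. By lemmas \ref{big-proper} and \ref{interleaving}(b), the left ideal $U_n \fra + U_n \Gamma_0$ of $U_n$ is proper for large $n$. As $D_n$ is a free right $U_n$-module, $\fra$ and $\Gamma_0$ generate a proper left ideal of $D_n$, and hence of $D(H)$. Finally, $D(G)$ is a free right $D(H)$-module.
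\end{proof}

\begin{proposition} \label{group-vanishing}
Let $H$ be a good subgroup such that $\Ad(H)$ preserves $\cL$. Let $T$ be a coadmissible $D(H)$-module, and suppose $v \in T$ and $k \geq 0$ satisfy
\[ \fra v = 0, \qquad \gamma_k \gamma_{k+1} v = 0, \qquad T = D(H) \gamma_{k+1} v. \]
Then $T = 0$.
\end{proposition}

\begin{proof}
Put $w = \gamma_{k+1}v$ and fix $n$. By lemma \ref{interleaving}, we can choose $m$ and then $n' \geq n$ so that there are continuous homomorphisms
\[ U_{n'} \longrightarrow B_m \longrightarrow U_n \]
and so that proposition \ref{big-vanishing} holds for $k$ and $m$. The composite is the restriction of the transition map $D_{n'} \to D_n$, since the two agree on $U(\frg)$.

Let $Y$ be the $B_m$-submodule of $T_n$ generated by the image of $T$. We have $T_{n'} = D_{n'}w$, so \ref{good} shows that
\[ Y = \sum_{h \in \Sigma} B_m\, hw \]
for a finite set $\Sigma \subseteq H$. Take $\Sigma$ minimal with this property, and suppose that it contains an element $h$. Let $L$ be the quotient of $Y$ by the sum of the other summands. Then $L$ is generated by $hw$, and it contains the image of $hv$. The vector $hv$ is killed by $\Ad(h)(\fra)$ and by $\Ad(h)(\gamma_k\gamma_{k+1})$, and $hw = \Ad(h)(\gamma_{k+1})\, hv$. Now $\Ad(h)$ is an automorphism of $B_m$. Twisting $L$ by it, we can apply proposition \ref{big-vanishing} and conclude that $L = 0$. This contradicts minimality.

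So $Y = 0$, and hence $T_n = 0$. Since $n$ was arbitrary, $T = 0$.
\end{proof}

\subsection{The solution space}

\begin{definition} \label{solution-space}
Let $Q$ be a closed locally analytic subgroup with $G/Q$ compact. We put
\[ V(Q) = \{ \phi \in C^\an(G/Q) : \fra \star \phi = 0 \text{ and } \Gamma_0 \star \phi = 0 \}, \]
where the equations are understood in $C^\an(G)$. This space is closed and $G$-stable, so it is a strongly admissible representation by \ref{functions}.
\end{definition}

\begin{theorem} \label{no-socle}
Suppose that the lifts of the basis of $\frs$ lie in $\Lie(M) \otimes_F E$, where $M$ is a closed locally analytic subgroup normalizing $Q$. Then $V(Q)$ has no irreducible subrepresentation.
\end{theorem}

\begin{proof}
Suppose $W \subseteq V(Q)$ is irreducible. Let $T = W'$, and let $u \in T$ be evaluation at $1$. Since $W$ is nonzero and translation invariant, $u \neq 0$. Moreover $u$ is fixed by $Q$ and killed by $\fra$ and $\Gamma_0$. Put $u_k = \Gamma_k u$, so that
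\[ u_0 = 0, \qquad u_k = \gamma_k u_{k+1}, \qquad u_k \to u. \]

The vectors of $T$ killed by $\fra$ form a closed subspace, which is stable under all $\gamma_i$ by \ref{frame-remarks}. The vectors fixed by $Q$ form a closed subspace which is stable under $M$, hence under its Lie algebra, hence under all $\gamma_i$. So every $u_k$ is killed by $\fra$ and fixed by $Q$.

Let $k \geq 0$ be the least integer with $u_{k+1} \neq 0$. Put $w = u_{k+1}$ and $v = u_{k+2}$. Then
\begin{equation} \label{equations-v}
\fra v = 0, \qquad \gamma_k\gamma_{k+1} v = 0, \qquad w = \gamma_{k+1} v \neq 0.
\end{equation}
Choose a compact open subgroup $H_0$ and write $G = \bigcup_{i=1}^r H_0 g_i Q$. The submodule $\sum_i D(H_0) g_i w$ is finitely generated, hence closed. As $Q$ fixes $w$, it is the closed span of $Gw$. By irreducibility it equals $T$.

Stabilizers of lattices are open, so there are only finitely many lattices $\Ad(g)\cL$ with $g \in \bigcup_i H_0 g_i$. Choose a good subgroup $H \subseteq H_0$ preserving each of them. As $H$ has finite index in $H_0$,
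\[ T = \sum_{g \in S} D(H)\, gw \]
for a finite set $S \subseteq \bigcup_i H_0 g_i$. Take $S$ minimal. It is not empty, since $T \neq 0$. Pick $g \in S$, and let $\bar T$ be the quotient of $T$ by the sum of the other summands. This is a coadmissible $D(H)$-module generated by $gw$. Transport the frame by $\Ad(g)$. The lattice of the new frame is $\Ad(g)\cL$, which $H$ preserves. By \eqref{equations-v}, the image of $gv$ in $\bar T$ satisfies the hypotheses of proposition \ref{group-vanishing} for the new frame. Hence $\bar T = 0$, contradicting the minimality of $S$.
\end{proof}

\subsection{Compact groups and reductive groups} \label{existence}

Frames may require a larger coefficient field. The next lemma shows that this costs nothing.

\begin{lemma} \label{descent}
Let $E'/E$ be finite, and let $V$ be a nonzero $E'$-subrepresentation of $C^\an(G/Q) \otimes_E E'$ with no irreducible $E'$-subrepresentation. Then some nonzero $E$-subrepresentation of $V$ is isomorphic to a subrepresentation of $C^\an(G/Q)$, and it has no irreducible subrepresentation.
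\end{lemma}

\begin{proof}
Suppose $W \subseteq V$ is irreducible over $E$. Then $E'W$ is the image of a finite sum of copies of $W$. It is therefore closed and of finite length, so it contains an irreducible $E'$-subrepresentation. Thus no such $W$ exists.

Now view $V$ inside $C^\an(G/Q)^{\oplus [E':E]}$. Let $i$ be the least integer such that $V$ meets the sum of the first $i$ copies nontrivially. The $i$-th projection maps this intersection isomorphically onto a subrepresentation of $C^\an(G/Q)$.
\end{proof}

\begin{theorem} \label{compact}
For compact $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Lie(G)$ is abelian.
\item Every nonzero admissible representation of $G$ has an irreducible subrepresentation.
\item Every nonzero subrepresentation of $C^\an(G)$ has an irreducible subrepresentation.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $V \neq 0$ be admissible. Choose an abelian uniform open subgroup $H$. The $D_n$ can be taken to be affinoid algebras, since they are quotients of algebras of closed polydiscs \cite[sections 4 and 5]{ST03}. Some $(V')_n$ is nonzero, and by the Nullstellensatz it has a nonzero finite dimensional quotient. The image of $V'$ in this quotient is dense, so it is everything. Dually, $V$ has a nonzero finite dimensional $H$-stable subspace. The $G$-translates of this subspace span a finite dimensional subrepresentation, which contains an irreducible one. This proves (b), and (b) implies (c).

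Assume that (a) fails. By lemmas \ref{frames-exist} and \ref{descent}, in order to refute (c) we may suppose that $\frg$ has a frame. Take $Q = 1$ and $M = G$. Then $V(Q)$ is the annihilator of $D(G)\fra + D(G)\Gamma_0$, so it is nonzero by lemma \ref{group-proper}. It has no irreducible subrepresentation by theorem \ref{no-socle}.
\end{proof}

\begin{theorem} \label{reductive}
Let $G$ be the group of $F$-points of a connected reductive group which is not quasi-split. Then there are a closed cocompact subgroup $Q$ and a nonzero subrepresentation of $C^\an(G/Q)$ which has trivial infinitesimal character and no irreducible subrepresentation.
\end{theorem}

\begin{proof}
Let $A$ be a maximal split torus and $M$ its centralizer. Let $MN$ and $M\bar N$ be opposite minimal parabolic subgroups. Let $\Lambda \subseteq A$ be the group of values of the cocharacters of $A$ at a uniformizer of $F$. It is discrete and central in $M$, and $M/\Lambda$ is compact. So $Q = \Lambda N$ is closed and cocompact in $G$, and $M$ normalizes it. Since $G$ is not quasi-split, the Lie algebra $\fm$ is not abelian.

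By lemma \ref{descent} we may enlarge $E$ so that $\fm$ is split. Choose a split Cartan subalgebra of $\fm$, a Borel subalgebra $\frb_\fm$ containing it, and a simple root $\beta$. Then $\frb_\fm \oplus \frn$ is a Borel subalgebra of $\frg$ for which $\beta$ is still simple. By \ref{reductive-frame} we obtain frames of $\fm$ and of $\frg$ with the same $\mathfrak{sl}_2$-triple, hence with the same $\omega$ and $\gamma_k$. Their kernels are related by $\frr = \frr_\fm \oplus \frn$. Theorem \ref{no-socle} shows that $V(Q)$ has no irreducible subrepresentation.

To see that $V(Q) \neq 0$, apply lemma \ref{group-proper} to $M/\Lambda$. It gives a nonzero $\psi \in C^\an(M/\Lambda)$ which is killed by $\frr_\fm$, $\omega$ and $\Gamma_0$ under $\star$. For a compact open subgroup $\bar N_0 \subseteq \bar N$, the set $\bar N_0 MN$ is open and closed in $G$. Define $\phi(\bar n m n) = \psi(m)$ on this set, and $\phi = 0$ elsewhere. Then $\phi$ is right $Q$-invariant, so $\frn$ kills it. The map $\psi \mapsto \phi$ commutes with right translation by $M$, so $\frr_\fm$, $\omega$ and $\Gamma_0$ kill $\phi$ as well. Thus $0 \neq \phi \in V(Q)$.

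Finally, let $\zeta$ be a central element of $U(\frg)$ with zero constant term, and let $\frl \supseteq \frt$ be the Levi subalgebra of $\frp$. By the Harish-Chandra homomorphism for $\frp$, the element $\zeta$ is congruent modulo $U(\frg)\frr$ to a central element of $U(\frl)$ with zero constant term. The center of $U(\frl)$ is generated by $\omega$ and $\ker(\beta)$, so $\zeta \in \fra$. Hence $\zeta$ kills evaluation at $1$ in $V(Q)'$. It commutes with $G$, and the translates of this vector span a dense subspace. So $\zeta$ kills $V(Q)'$, and the infinitesimal character is trivial.
\end{proof}

Together with \ref{functions}, this proves part (ii) of the theorem in the introduction.

\section{Examples}

\begin{example}[The group $\SL_2(\Zp)$]
Here $\frg$ is itself of type (S), and we may take $E = \Qp$. The representation $V(1)$ consists of the locally analytic functions $\phi$ with
\[ (h^2 + 2h + 4fe) \star \phi = 0, \qquad \big( (1-e)(1-pf)(1-p^2e)(1-p^3f) \dotsb \big) \star \phi = 0. \]
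This is the representation described in the introduction. Its dual is a nonzero cyclic $D(G)$-module with two relations. So finite presentation of the dual, even combined with an infinitesimal character, does not force the socle to be nonzero.
\end{example}

\begin{example}[The affine group]
Let $G = \Zp \rtimes \Zp^\times$. Then $\frg$ is of type (A) and $\fra = 0$, so one equation suffices. The distribution
\[ \Gamma_0 = (1-z)(1-p^2tz)(1-p^2z)(1-p^6tz)(1-p^4z) \dotsb \]
generates a proper closed left ideal of $D(G)$, and every maximal left ideal containing it is dense. Indeed, a maximal left ideal is closed or dense, and the annihilator of a closed one containing $\Gamma_0$ would be an irreducible subrepresentation of $V(1)$.
\end{example}

\part*{Part II}

\section{Irreducible subquotients}

Let $G$ be any locally $F$-analytic group and $H$ a compact open subgroup. In this section, a \emph{$G$-module} is the dual of an admissible representation of $G$, and a \emph{$G$-submodule} is a closed $G$-stable $D(H)$-submodule.

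\subsection{Dimension theory}

\begin{para} \label{dimension}
The \emph{grade} of a module $T$ over a ring $R$ is $j(T) = \inf\{ i : \Ext^i_R(T,R) \neq 0 \}$. The $D_n$ can be chosen to be Auslander regular, with global dimension bounded by an integer $d$ independent of $n$. This is \cite[theorem 8.9]{ST03} for $F = \Qp$, and the main result of \cite{Schmidt} in general. We make such a choice and use two consequences.
\begin{enumerate}[(D1)]
\item (\cite[section 8, in particular proposition 8.7]{ST03}) If $T \neq 0$ is a coadmissible $D(H)$-module, then $j(T) = \min_n j(T_n) \leq d$. For each $i$ there is a largest closed submodule $\Delta^i(T)$ of grade at least $i$, and $\Delta^i(T)_n$ is the largest submodule of $T_n$ of grade at least $i$.
\item (\cite[4.5]{Levasseur}) Let $L$ be a finitely generated $D_n$-module of finite grade $j$. Then every subquotient of $L$ has grade at least $j$, and $L$ has no infinite descending chain of submodules whose successive quotients all have grade $j$.
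\end{enumerate}
\end{para}

\begin{lemma} \label{delta-stable}
If $T$ is a $G$-module, then $\Delta^i(T)$ is a $G$-submodule.
\end{lemma}

\begin{proof}
Write $\Delta^i_H(T)$ to show the dependence on $H$. Since $g\Delta^i_H(T) = \Delta^i_{gHg^{-1}}(T)$, it suffices to prove that this submodule does not depend on $H$. For that it is enough to compare $H$ with an open normal subgroup $H'$. The ring $D(H)$ is finite free over $D(H')$, and $D(H) \cong \Hom_{D(H')}(D(H), D(H'))$ as $D(H)$-modules. By Shapiro's lemma, a $D(H)$-module has the same grade over both rings. This gives $\Delta^i_H(T) \subseteq \Delta^i_{H'}(T)$. It also gives the reverse inclusion, because $\Delta^i_{H'}(T)$ is $H$-stable.
\end{proof}

\subsection{Existence}

\begin{lemma} \label{artinian}
Every nonzero $G$-module has a nonzero subquotient $T$ with the following property. If $\mathcal{C}$ is a nonempty totally ordered set of $G$-submodules of $T$, then for every $n$ there is an $N \in \mathcal{C}$ with $(\bigcap \mathcal{C})_n = N_n$.
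\end{lemma}

\begin{proof}
By (D1), we can choose a nonzero subquotient $G$-module $T$ whose grade $j$ is as large as possible. If $S$ is a subquotient of $T$, then $\Delta^{j+1}(S) = 0$ by lemma \ref{delta-stable} and the choice of $j$. By (D1) and (D2), each $S_n$ is therefore either zero or of grade exactly $j$.

Apply this to the quotients of members of $\mathcal{C}$ by smaller members. By (D2), the totally ordered set $\{ N_n : N \in \mathcal{C} \}$ has a least element $K_n$. A single $N \in \mathcal{C}$ realizes both $K_n$ and $K_{n+1}$, so $D_n \otimes_{D_{n+1}} K_{n+1} = K_n$. Thus $K = \varprojlim K_n$ is a coadmissible submodule of $T$ with $D_n \otimes_{D(H)} K = K_n$ \cite[corollary 3.1]{ST03}. Since $N = \varprojlim N_n$ for every $N \in \mathcal{C}$, we have $K = \bigcap \mathcal{C}$.
\end{proof}

\begin{theorem} \label{subquotient}
Every nonzero admissible representation of $G$ has an irreducible subquotient.
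\end{theorem}

\begin{proof}
Apply lemma \ref{artinian} to the dual, and let $T$ be the resulting subquotient. Fix $n$ with $T_n \neq 0$. By that lemma, the set of $G$-submodules $N \subseteq T$ with $N_n \neq 0$ is closed under intersections of chains. By Zorn's lemma it has a minimal element $N$.

Every proper $G$-submodule $N'$ of $N$ has $N'_n = 0$, so it lies in the kernel of $N \to N_n$. This kernel is closed, and it is not all of $N$. Hence the closure $R$ of the sum of all proper $G$-submodules of $N$ is again a proper $G$-submodule. The dual of $N/R$ is an irreducible subquotient of the given representation.
\end{proof}

\begin{thebibliography}{ABW21}

\bibitem[ABW21]{ABW}
K.~Ardakov, A.~Bode and S.~Wadsley, \emph{$\widehat{\mathcal D}$-modules on rigid analytic spaces III: weak holonomicity and operations}, Compos. Math. \textbf{157} (2021).

\bibitem[Din26]{Ding}
P.~Ding, \emph{Finite length of locally analytic vectors for $\GL_2(F)$ and $D_F^\times$}, arXiv:2610.15841.

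\bibitem[DS13]{DS}
G.~Dospinescu and B.~Schraen, \emph{Endomorphism algebras of admissible $p$-adic representations of $p$-adic Lie groups}, Represent. Theory \textbf{17} (2013), 237--246. Numbering as in arXiv:1106.2446.

\bibitem[F\'ea99]{Feaux}
C.~T. F\'eaux de Lacroix, \emph{Einige Resultate \"uber die topologischen Darstellungen $p$-adischer Liegruppen auf unendlich dimensionalen Vektorr\"aumen \"uber einem $p$-adischen K\"orper}, Schriftenreihe Math. Inst. Univ. M\"unster, 3.~Ser., Heft 23 (1999).

\bibitem[Koh07]{Kohlhaase}
J.~Kohlhaase, \emph{Invariant distributions on $p$-adic analytic groups}, Duke Math. J. \textbf{137} (2007), 19--62.

\bibitem[Kos78]{Kostant}
B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Lev92]{Levasseur}
T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

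\bibitem[OS10]{OS10}
S.~Orlik and M.~Strauch, \emph{On the irreducibility of locally analytic principal series representations}, Represent. Theory \textbf{14} (2010), 713--746.

\bibitem[OS15]{OS15}
S.~Orlik and M.~Strauch, \emph{On Jordan-H\"older series of some locally analytic representations}, J. Amer. Math. Soc. \textbf{28} (2015), 99--157.

\bibitem[Sch08]{Schmidt}
T.~Schmidt, \emph{Auslander regularity of $p$-adic distribution algebras}, Represent. Theory \textbf{12} (2008), 37--57.

\bibitem[ST02a]{ST02a}
P.~Schneider and J.~Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. \textbf{127} (2002), 359--380.

\bibitem[ST02b]{ST02b}
P.~Schneider and J.~Teitelbaum, \emph{Locally analytic distributions and $p$-adic representation theory, with applications to $\GL_2$}, J. Amer. Math. Soc. \textbf{15} (2002), 443--468.

\bibitem[ST03]{ST03}
P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

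\end{thebibliography}

\end{document}
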